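\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage{enumitem}

\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Mor}{Mor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{An infinite Ramsey theorem for every Ramsey class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an infinite-dimensional form of the Ne\v set\v ril--R\"odl theorem, with no restriction on arities or on the forbidden irreducible substructures. To every Ramsey class we attach a Polish space which contains all countable structures with age in the class. Every Borel colouring of the copies of a finite or countable structure is constant on a copy of the whole space, and this property characterises Ramsey classes. The same argument gives a countable tetrahedron-free 3-uniform hypergraph which contains all locally finite ones and in which an edge has big Ramsey degree one.

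We also answer a question of Dobrinen and Zucker by exhibiting a Fra\"iss\'e limit which has a big Ramsey structure but no recurrent one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\binom{\str B}{\str A}$ be the set of embeddings of a relational structure $\str A$ into a structure $\str B$. The arrow $\str C\longrightarrow(\str B)^{\str A}_{k,\ell}$ means that every $k$-colouring of $\binom{\str C}{\str A}$ takes at most $\ell$ values on $e\circ\binom{\str B}{\str A}$ for a suitable $e\in\binom{\str C}{\str B}$. A class of finite structures is \emph{Ramsey} if for all its members $\str A,\str B$ and all $k$ it has a member $\str C$ with $\str C\longrightarrow(\str B)^{\str A}_{k,1}$. By the Ne\v set\v ril--R\"odl theorem~\cite{NR77,NR83}, the finite linearly ordered structures which omit a given family of irreducible structures form a Ramsey class. Here \emph{irreducible} means that any two vertices occur together in a tuple of a relation other than the order.

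It is natural to look for an infinite version in which the Fra\"iss\'e limit $\str K$ of the class plays the roles of both $\str B$ and $\str C$. The least $\ell$ such that $\str K\longrightarrow(\str K)^{\str A}_{k,\ell}$ for all $k$ is the \emph{big Ramsey degree} of $\str A$. It usually exceeds one, and it can be infinite. We show that an infinite version with $\ell=1$ does hold for every Ramsey class, even for infinite $\str A$, if $\str K$ is replaced by a Polish space and the colourings are Borel.

Fix a countably infinite structure $\str K$ and write it as the union of a chain $\emptyset=\str K_0\subseteq\str K_1\subseteq\cdots$ of finite substructures. A \emph{thread} is a function $x$ whose domain is a nonempty interval $I(x)$ of positive integers, with $x(m)\in K_m$ for all $m\in I(x)$. Its \emph{birth} is $b(x)=\min I(x)$. Let $X$ be the set of threads with infinite domain. It is the disjoint union of the compact spaces $\prod_{m\geq b}K_m$ for $b\geq1$, so it is a Polish space.

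A structure $\str A$ is \emph{enumerated} if its vertex set is an ordinal at most $\omega$. A \emph{coherent copy} of such a structure is a sequence $(x_a)_{a\in A}$ in $X$ with strictly increasing births such that, for every $m$, the map $a\mapsto x_a(m)$ embeds the substructure of $\str A$ on $\{a:b(x_a)\leq m\}$ into $\str K_m$. Clearly $\str A$ has a coherent copy if and only if $\Age(\str A)\subseteq\Age(\str K)$.

A \emph{self-embedding} $g$ of $X$ is given by a nondecreasing surjection $s\colon\omega\to\omega$ and embeddings $g_\ell\colon\str K_{s(\ell)}\to\str K_\ell$ for $\ell\in\omega$. It acts on threads by
\begin{equation}\label{eq:action}
g(x)(\ell)=g_\ell\bigl(x(s(\ell))\bigr)\qquad\text{for }\ell\in s^{-1}[I(x)].
\end{equation}
This action is injective, and it preserves and reflects coherent copies. All colourings in this paper use finitely many colours.

\begin{theorem}\label{thm:main}
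The following statements are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Age(\str K)$ is a Ramsey class.
\item For every finite or countably infinite enumerated structure $\str A$ and every Borel colouring of its coherent copies, there is a self-embedding $g$ of $X$ such that all coherent copies of $\str A$ in $g[X]$ have the same colour.
\end{enumerate}
\end{theorem}

For hypergraphs this takes the following form. The second part concerns a countable hypergraph and arbitrary colourings. Embeddings and copies are always induced.

\begin{corollary}\label{cor:hyper}
Let $r\geq2$ and let $\mathcal F$ be a family of finite irreducible $r$-uniform hypergraphs, each with more than $r$ vertices. Call an $r$-uniform hypergraph $\mathcal F$-free if no member of $\mathcal F$ is a subhypergraph of it, induced or not.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an $\mathcal F$-free hypergraph $\str X$ on a Polish space, with closed edge set, which has the following property. For all finite or countable enumerated $\mathcal F$-free hypergraphs $\str A,\str B$ and every Borel colouring of $\binom{\str X}{\str A}$, there is $e\in\binom{\str X}{\str B}$ such that $e\circ f$ has the same colour for all increasing $f\in\binom{\str B}{\str A}$.
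\item There is a countable $\mathcal F$-free hypergraph $\str U$ such that every countable locally finite $\mathcal F$-free hypergraph embeds into $\str U$, and every colouring of the edges of $\str U$ is constant on the edges of some copy of $\str U$.
\end{enumerate}
\end{corollary}

Thus, for example, there is a closed tetrahedron-free 3-uniform hypergraph in which every Borel colouring of the edges is constant on a copy of the universal homogeneous tetrahedron-free hypergraph.

Most of the work towards an infinite Ne\v set\v ril--R\"odl theorem has aimed at finite big Ramsey degrees. These were obtained for the Rado graph by Sauer~\cite{Sau06}, for the Henson graphs by Dobrinen~\cite{Dob20,Dob23}, and for free amalgamation classes in finite binary languages with finitely many forbidden substructures by Zucker~\cite{Zuc22}. Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y and Vena~\cite{BCHKV22} passed the binary barrier by treating the universal homogeneous 3-uniform hypergraph, and their method was extended to unrestricted structures with finitely many relations of each arity in~\cite{BCRHKK24}. This approach cannot cover all classes of the Ne\v set\v ril--R\"odl theorem. Sauer~\cite{Sau03} found infinite degrees when infinitely many structures are forbidden, and Hu~\cite{Hu26} recently found them with finitely many forbidden structures and relations of arity three. The infinitary theorem of~\cite{ABCHKNZ23} allows higher arities, but it restricts the embeddings and assumes an additional amalgamation property. Colourings of infinite substructures, a topic raised in~\cite{KPT05}, were treated by Dobrinen and Zucker~\cite{DZ23} for the classes of~\cite{Zuc22}.

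The idea of enlarging the host is older. Erd\H os, Hajnal and P\'osa~\cite{EHP75} proved that every countable graph has an induced Ramsey graph for edge colourings. They showed that this host can be countable when the given graph is locally finite, and that it cannot be countable for $K_{\omega,\omega}$. Corollary~\ref{cor:hyper}(ii) extends their locally finite theorem to hypergraphs with forbidden irreducible subhypergraphs, using one host which is Ramsey for itself. For uncountable targets the corresponding statement is independent of ZFC~\cite{HK88,She89}; see also~\cite{KS93} and the survey~\cite{Rei24}. Borel colourings of universal inverse limits of binary structures were studied in~\cite{HGK19,DW23}, where the resulting degrees are finite and in general larger than one.

Within countable structures, the best substitute for $\ell=1$ has been a \emph{recurrent big Ramsey structure}. This is an expansion of $\str K$ which records the exact degrees and itself satisfies the infinite Ramsey theorem; definitions are in Section~\ref{sec:prelim}. Dobrinen and Zucker~\cite{DZ23} note that all known Fra\"iss\'e classes with finite big Ramsey degrees have one, and they leave open whether the existence of a big Ramsey structure implies the existence of a recurrent one. Our second theorem shows that it does not, so this substitute can fail even when all degrees are finite.

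\begin{theorem}\label{thm:rec}
Let $\str G$ be the Fra\"iss\'e limit of the finite bipartite graphs with named sides $V$ and $P$, where $P$ is partitioned by unary predicates $P_0,P_1,\ldots$. Then $\str G$ has a big Ramsey structure, but it has no recurrent big Ramsey structure.
\end{theorem}

The proof of Theorem~\ref{thm:main} is short. The Ramsey property is turned into a compatible family of ultrafilters, in the spirit of~\cite{Zuc16}, and this family is then made idempotent. The use of idempotents goes back to Galvin and Glazer, and their use for words to Carlson~\cite{Car88}; see also~\cite{BBH94}. Trees with ultrafilter-many successors are due to Louveau~\cite{Lou76}. The statement is modelled on the theorems of Galvin--Prikry~\cite{GP73} and Carlson--Simpson~\cite{CS84}. Its closest relatives known to us concern products of finite sets~\cite{DLT01} and sequences of disjoint finite structures~\cite{DMT17}. The new point is that a vertex lives through all later levels. It can therefore have infinitely many neighbours, while each level poses only a finite Ramsey problem.

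We stress that Corollary~\ref{cor:hyper}(i) is a statement about Borel colourings. We were unable to prove in ZFC that a host exists for arbitrary colourings and arbitrary countable targets; see Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

Languages are relational and have no nullary symbols. The \emph{age} $\Age(\str K)$ is the class of finite structures which embed into $\str K$, including the empty one.

Let $W$ be a semigroup. For $w\in W$ and $Z\subseteq W$ put $w^{-1}Z=\{u:wu\in Z\}$. The space $\beta W$ of ultrafilters on $W$ is a semigroup, with $Z\in pq$ if and only if $\{w:w^{-1}Z\in q\}\in p$. We use three standard facts from~\cite{HS12}.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} The space $\beta W$ is compact Hausdorff and $p\mapsto pq$ is continuous for every $q$. A homomorphism $W\to W'$ extends to a continuous homomorphism $\beta W\to\beta W'$.
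\item\label{U2} A nonempty compact Hausdorff semigroup in which all maps $p\mapsto pq$ are continuous contains an idempotent.
\item\label{U3} If $p$ is idempotent and $Z\in p$, then $Z^*=\{w\in Z:w^{-1}Z\in p\}$ belongs to $p$, and $w^{-1}Z^*\in p$ for every $w\in Z^*$.
\end{enumerate}

Let $p_i$ be an ultrafilter on a countable discrete set $W_i$, for $i\in\omega$. A set $T$ of finite sequences $(w_0,\ldots,w_{i-1})$ with $w_j\in W_j$ is a \emph{large tree} if it contains the empty sequence, is closed under initial segments, and
\[
Z_t=\{w\in W_i:t^\frown w\in T\}\in p_i\qquad\text{for every $t\in T$ of length $i$.}
\]
The following lemma is well known; see~\cite{Lou76} and~\cite[Chapter~7]{Tod10}.

\begin{lemma}\label{lem:tree}
Every Borel colouring of $\prod_iW_i$ is constant on the set of infinite branches of some large tree.
\end{lemma}

\begin{proof}
Let $C$ be a colour class. In round $i$ of a game, player I chooses $Z_i\in p_i$ and player II chooses $w_i\in Z_i$. Player I wins if $(w_i)_{i\in\omega}\in C$. The game is determined by Martin's theorem~\cite[Theorem~20.5]{Kec95}.

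If I has a winning strategy, the sequences which II can play against it form a large tree with all branches in $C$. Suppose that II has a winning strategy. In any position, the set of answers it gives to the possible moves of I belongs to $p_i$, since otherwise I could play the complement of this set. Fixing recursively one move of I for each answer, we obtain a large tree with no branch in $C$.

A finite intersection of large trees is large and so has a branch. Hence the second alternative cannot hold for all colour classes.
\end{proof}

The remaining notions are needed only for Theorem~\ref{thm:rec}. They come from~\cite{Zuc19,HZ24}. Let $\str G^*$ be an expansion of a structure $\str G$. An embedding $f\colon\str A\to\str G$ pulls $\str G^*$ back to an expansion of $\str A$, which we call the \emph{type} of $f$. We say that $\str G^*$ is
\begin{itemize}
\item \emph{precompact} if the embeddings of each finite $\str A$ have finitely many types;
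\item a \emph{big Ramsey structure} if it is precompact, the number of these types is the big Ramsey degree of $\str A$, and all of them occur in every copy of $\str G$ in $\str G$;
\item \emph{recurrent} if every copy of $\str G$ in $\str G$ contains the image of a self-embedding of $\str G^*$.
\end{itemize}

\begin{theorem}[Dobrinen--Zucker~{\cite[Proposition~2.7]{DZ23}}]\label{thm:DZ}
In a recurrent big Ramsey structure $\str G^*$, every finite substructure of $\str G^*$ has big Ramsey degree one.
\end{theorem}

\begin{theorem}[Hu~{\cite[Theorem~1.1]{Hu26}}]\label{thm:Hu}
Let $\str G$ and $\str M$ be countably infinite structures, let $\varphi\colon\str G\to\str M$ be an embedding, and assume that $\str M$ embeds into $\str G$. Let $\str N$ be an expansion of $\str M$. Suppose that the pullback of $\str N$ along $\varphi$ is a precompact expansion of $\str G$ and that each of its finite substructures has big Ramsey degree one in $\str N$. Then $\str G$ has a big Ramsey structure.
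\end{theorem}

For $h\leq\omega$, a map $e\colon2^{<h}\to2^{<\omega}$ is a \emph{strong embedding} if it sends words of equal length to words of equal length and $e(t^\frown b)$ always extends $e(t)^\frown b$.

\begin{theorem}[Milliken~\cite{Mil79}]\label{thm:Mil}
For every finite $h$ and every colouring of the strong embeddings $e\colon2^{<h}\to2^{<\omega}$, there is a strong embedding $z\colon2^{<\omega}\to2^{<\omega}$ such that all maps $z\circ e$ have the same colour.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

The argument never uses the inclusions between the initial segments of $\str A$. We therefore work with arbitrary sequences of finite structures, which will also give Corollary~\ref{cor:hyper}(ii).

\begin{definition}
A \emph{sequence} is a family $\mathcal A=(\str A_i)_{i<\alpha}$ of members of $\Age(\str K)$, where $1\leq\alpha\leq\omega$ and $\str A_0=\emptyset$. We write $\mathcal K$ for the sequence $(\str K_m)_{m<\omega}$.

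A \emph{morphism} $f\colon\mathcal A\to\mathcal K$ consists of a nondecreasing surjection $s_f\colon\omega\to\alpha$ and embeddings $f_m\colon\str A_{s_f(m)}\to\str K_m$ for $m\in\omega$. The set $\Mor(\mathcal A)$ of these morphisms carries the topology of pointwise convergence. For $g\in\Mor(\mathcal K)$ and $f\in\Mor(\mathcal A)$ we define $gf\in\Mor(\mathcal A)$ by
\[
s_{gf}=s_f\circ s_g,\qquad(gf)_\ell=g_\ell\circ f_{s_g(\ell)}.
\]
\end{definition}

Note that $\Mor(\mathcal K)$ is exactly the set of self-embeddings of $X$.

\begin{theorem}\label{thm:seq}
Suppose that $\Age(\str K)$ is a Ramsey class. For every sequence $\mathcal A$ and every Borel colouring of $\Mor(\mathcal A)$ there is $g\in\Mor(\mathcal K)$ such that all $gf$ with $f\in\Mor(\mathcal A)$ have the same colour.
\end{theorem}

Given a finite substructure $\str B$ of $\str K$, consider the alphabet
\[
\Sigma_{\str B}=\Bigl\{(n,a):n\geq1,\ a\in\tbinom{\str K_n}{\str B}\Bigr\}.
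\]
Let $W_{\str B}$ be the semigroup of nonempty finite words over $\Sigma_{\str B}$ under concatenation. An embedding $f\colon\str A\to\str B$ induces a homomorphism $W_{\str B}\to W_{\str A}$ which replaces every letter $(n,a)$ by $(n,a\circ f)$. We write it as $w\mapsto wf$.

\begin{lemma}\label{lem:idem}
If $\Age(\str K)$ is Ramsey, then there are idempotent ultrafilters $p_{\str B}\in\beta W_{\str B}$, one for each finite substructure $\str B$ of $\str K$, such that
\begin{equation}\label{eq:compatible}
\{w\in W_{\str B}:wf\in Z\}\in p_{\str B}\qquad\text{whenever $f\in\tbinom{\str B}{\str A}$ and $Z\in p_{\str A}$.}
\end{equation}
\end{lemma}

\begin{proof}
Condition~\eqref{eq:compatible} says that the extension of $w\mapsto wf$ sends $p_{\str B}$ to $p_{\str A}$. By~\ref{U1}, the families which satisfy it form a closed subsemigroup of $\prod_{\str B}\beta W_{\str B}$. By~\ref{U2}, it suffices to show that this subsemigroup is nonempty.

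Let $Y$ be the set of triples $(m,n,e)$ with $n\geq1$ and $e\in\binom{\str K_n}{\str K_m}$. Take $m_0\in\omega$ and finitely many pairs $(\str A,Z)$ with $Z\subseteq W_{\str A}$. Consider the set of triples in $Y$ such that $m\geq m_0$ and, for each of these pairs, the truth value of $(n,e\circ f)\in Z$ is the same for all $f\in\binom{\str K_m}{\str A}$. Here letters are regarded as words of length one.

This set is nonempty. Indeed, put $m=m_0$ and apply the Ramsey property once for each pair. We obtain a member of $\Age(\str K)$ which serves all the pairs simultaneously, and it embeds into some $\str K_n$.

The sets just described form a filter base. Extend it to an ultrafilter $\mathcal U$ on $Y$. Let $p_{\str B}$ be the image of $\mathcal U$ under the map $(m,n,e)\mapsto(n,e{\restriction}B)$, which is defined whenever $B\subseteq K_m$, hence $\mathcal U$-almost everywhere. Let $f\in\binom{\str B}{\str A}$ and $Z\subseteq W_{\str A}$. For $\mathcal U$-almost all triples, $(n,e\circ f)\in Z$ is equivalent to $(n,e{\restriction}A)\in Z$. This gives~\eqref{eq:compatible}.
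\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
We may assume that every $\str A_i$ is a substructure of $\str K$. If $\alpha$ is finite, we call $\alpha-1$ the \emph{final index} and put $\bar\imath=\min(i,\alpha-1)$. If $\alpha=\omega$, there is no final index and $\bar\imath=i$. Let $W_i=W_{\str A_{\bar\imath}}$, and let $p_i=p_{\str A_{\bar\imath}}$ be given by Lemma~\ref{lem:idem}.

We first define a decoding map $D_{\mathcal A}\colon\prod_iW_i\to\Mor(\mathcal A)$. Given $(w_0,w_1,\ldots)$, list the letters of the concatenation $w_0w_1\cdots$ as $(n_1,a_1),(n_2,a_2),\ldots$, and put $\ell_t=n_1+\cdots+n_t$. The decoded morphism $f$ has $s_f(\ell)=0$ for $\ell<\ell_1$. If $\ell_t\leq\ell<\ell_{t+1}$ and the $t$-th letter belongs to $w_i$, then $s_f(\ell)=\bar\imath$ and $f_\ell=a_t$. Since $\ell\geq n_t$, this is an embedding into $\str K_\ell$. The words are nonempty, so $s_f$ is onto. The map $D_{\mathcal A}$ is continuous.

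Pull the colouring back along $D_{\mathcal A}$ and apply Lemma~\ref{lem:tree}. We obtain a large tree $T$ all of whose branches decode to morphisms of one colour. Replacing each $Z_t$ by $Z_t^*$, we may assume by~\ref{U3} that
\begin{equation}\label{eq:star}
w^{-1}Z_t\in p_i\qquad\text{whenever $t\in T$ has length $i$ and $w\in Z_t$.}
\end{equation}

We shall choose words $v_m\in W_{\str K_m}$ and put $g=D_{\mathcal K}(v_0,v_1,\ldots)$. For $f\in\Mor(\mathcal A)$, consider the words
\[
v_0f_0,\quad v_1f_1,\quad v_2f_2,\quad\ldots.
\]
Concatenate consecutive terms $v_mf_m$ which have the same value of $s_f(m)$, unless this value is the final index. The result is an element $\pi(f)$ of $\prod_iW_i$. The maps $w\mapsto wf_m$ do not change the numbers $n_t$, so the definitions give
\[
gf=D_{\mathcal A}(\pi(f)).
\]
It remains to choose the words $v_m$ so that every $\pi(f)$ is a branch of $T$.

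Let $\pi_m(f)$ be the finite sequence obtained from $v_0f_0,\ldots,v_mf_m$ by the same rule. We arrange by induction that $\pi_m(f)\in T$ for all $f$. This suffices, since every nonempty initial segment of $\pi(f)$ has this form. For $m=0$ we have $s_f(0)=0$ and $f_0=\emptyset$, so any $v_0\in Z_\emptyset$ will do.

Suppose that $v_0,\ldots,v_m$ have been chosen. Fix $f$ and write $\pi_m(f)=t^\frown w$, where $t$ has length $i$. There are two cases.
\begin{enumerate}[label=(\roman*)]
\item If $s_f(m+1)=s_f(m)$ and this is not the final index, then $\pi_{m+1}(f)\in T$ means that $v_{m+1}f_{m+1}\in w^{-1}Z_t$. This set belongs to $p_i$ by~\eqref{eq:star}.
\item Otherwise, $\pi_{m+1}(f)\in T$ means that $v_{m+1}f_{m+1}\in Z_{t^\frown w}$. This set belongs to $p_{i+1}$.
\end{enumerate}
In both cases the ultrafilter in question is $p_{\str A_j}$ for $j=s_f(m+1)$. By~\eqref{eq:compatible}, the words $v_{m+1}$ which meet the requirement form a member of $p_{\str K_{m+1}}$. The requirement depends only on $(s_f(j),f_j)_{j\leq m+1}$, for which there are finitely many possibilities. Hence a single word $v_{m+1}$ meets all the requirements.
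\end{proof}

We now translate back to threads.

\begin{observation}\label{obs:action}
Let $g\in\Mor(\mathcal K)$ act on threads by~\eqref{eq:action}. This action is injective and preserves finiteness of domains. It preserves and reflects the order of the left endpoints and the order of the right endpoints of domains. For every $\ell$ and every family of threads, the images defined at $\ell$ are those of the threads defined at $s_g(\ell)$, and their values are related by the embedding $g_\ell$.\qed
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\str A$ be enumerated. We may assume that $\Age(\str A)\subseteq\Age(\str K)$, as otherwise there is nothing to colour. Let $\mathcal A$ be the sequence of the finite initial segments of $\str A$. A coherent copy $(x_a)_{a\in A}$ determines a morphism $f$ by
\[
s_f(m)=|\{a:b(x_a)\leq m\}|,\qquad f_m(a)=x_a(m).
\]
This is a homeomorphism between the coherent copies of $\str A$ and $\Mor(\mathcal A)$. By Observation~\ref{obs:action} and the surjectivity of $s_g$, the coherent copies in $g[X]$ correspond exactly to the morphisms $gf$. So (1) implies (2) by Theorem~\ref{thm:seq}.

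Assume (2). Let $\str A,\str B\in\Age(\str K)$, with $\str A$ nonempty and enumerated, and let $\chi$ be a colouring of $\binom{\str K}{\str A}$. Colour $f\in\Mor(\mathcal A)$ by $\chi(f_m)$, where $m$ is least with $s_f(m)=|A|$. This colouring is continuous. Let $g$ be given by (2).

Choose $m_0$ such that $\str A$ and $\str B$ embed into $\str K_{m_0}$, and put $m=m_0+|A|$. For every $a\in\binom{\str K_m}{\str A}$ there is a morphism $f$ with $f_m=a$ such that $s_f$ first reaches $|A|$ at $m$. The colour of $gf$ is $\chi(g_\ell\circ a)$, where $\ell=\min s_g^{-1}(m)$. Hence $\chi$ is constant on $g_\ell\circ\binom{\str K_m}{\str A}$. It follows that $\str K\longrightarrow(\str B)^{\str A}_{k,1}$ for all $k$, and compactness gives a finite substructure of $\str K$ with the same property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Let $\str K$ be the Fra\"iss\'e limit of the finite linearly ordered $\mathcal F$-free hypergraphs. Its age is Ramsey by the Ne\v set\v ril--R\"odl theorem. Enumerated hypergraphs are ordered by their enumeration. Let $\str E$ be a single edge on the vertices $0<\cdots<r-1$.

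(i) Let $\str X$ be the hypergraph on $X$ whose edges are the ranges of the coherent copies of $\str E$. Its edge set is closed. Suppose that $\str X$ contains a member of $\mathcal F$. Evaluation at a level above all births of its vertices sends edges to edges, and it is injective by irreducibility. This is impossible, since $\str K$ is $\mathcal F$-free.

A coherent copy of an enumerated hypergraph is an embedding into $\str X$. The given colouring thus restricts to a Borel colouring of the coherent copies of $\str A$. Take $g$ from Theorem~\ref{thm:main}, and let $e$ be the image under $g$ of a coherent copy of $\str B$. For every increasing $f\in\binom{\str B}{\str A}$, the map $e\circ f$ is a coherent copy of $\str A$ in $g[X]$.

(ii) The vertices of $\str U$ are the threads with finite domain. Threads $x_0,\ldots,x_{r-1}$, in this order, form an edge if
\begin{itemize}
\item both $\min I(x_j)$ and $\max I(x_j)$ increase strictly with $j$,
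\item the intervals $I(x_j)$ have a common point, and
\item for every $m$, the map $j\mapsto x_j(m)$ embeds the substructure of $\str E$ on $\{j:m\in I(x_j)\}$ into $\str K_m$.
\end{itemize}
In an irreducible subhypergraph of $\str U$ the domains meet pairwise, so they have a common point. Evaluation at this point shows, as in (i), that $\str U$ is $\mathcal F$-free.

Let $\mathcal A$ be the sequence of the substructures of $\str E$ on the sets
\[
\emptyset,\ \{0\},\ \{0,1\},\ \ldots,\ \{0,\ldots,r-1\},\ \{1,\ldots,r-1\},\ \ldots,\ \{r-1\},\ \emptyset.
\]
Recording at each level which threads are defined, together with their values, gives a bijection between the edges of $\str U$ and $\Mor(\mathcal A)$. This space is countable, so all its colourings are Borel. By Observation~\ref{obs:action}, every $g\in\Mor(\mathcal K)$ acts as a self-embedding of $\str U$, and the edges of $g[U]$ correspond to the morphisms $gf$. Theorem~\ref{thm:seq} now gives a copy of $\str U$ whose edges have one colour.

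Finally, let $\str B$ be a locally finite $\mathcal F$-free hypergraph on $\omega$. Finite hypergraphs are covered by adding isolated vertices. Form a sequence $\mathcal B=(\str B_i)_{i<\omega}$ of finite substructures which starts with $\emptyset$ and at each step adds or removes one vertex. Vertices are added in increasing order and removed in increasing order. Every vertex is eventually added and later removed, but it is removed only after all vertices sharing an edge with it have been added. This is possible by local finiteness.

Take any $f\in\Mor(\mathcal B)$ and define $x_j(m)=f_m(j)$ whenever $j\in B_{s_f(m)}$. A set of $r$ of these threads is an edge of $\str U$ exactly when the corresponding vertices form an edge of some $\str B_i$. By construction this happens exactly when they form an edge of $\str B$. So $j\mapsto x_j$ is an embedding.
\end{proof}

\section{Proof of Theorem~\ref{thm:rec}}

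We call $i$ the \emph{sort} of a vertex in $P_i$. The first half of the theorem follows from the usual coding by passing numbers~\cite{Sau06,Tod10}.

\begin{lemma}\label{lem:brs}
The structure $\str G$ has a big Ramsey structure.
\end{lemma}

\begin{proof}
The vertices of $\str M$ are pairs consisting of a label from $\{V,P_0,P_1,\ldots\}$ and a word from $2^{<\omega}$. Vertices on different sides, with words $u$ and $w$ such that $|u|<|w|$, are adjacent if $w(|u|)=1$. There are no other edges. Then $\str M$ embeds into $\str G$ by universality. To embed $\str G$ into $\str M$, enumerate it and assign to each vertex its label and the word listing its adjacencies to earlier vertices.

For a tuple of distinct vertices of $\str M$, let $L$ consist of the lengths of its words and of their pairwise meets. The \emph{shape} of the tuple records the labels and the words with all positions outside $L$ deleted. Let $\str N$ expand $\str M$ by one relation for each shape. The shape of a tuple determines its edges and the shapes of its subtuples. There are only finitely many shapes with a given list of labels, so the pullback of $\str N$ to $\str G$ is precompact.

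Strong embeddings, applied to the words, preserve shapes. Moreover, the tuples of a given shape are precisely the images of that shape under the strong embeddings $2^{<|L|}\to2^{<\omega}$. Indeed, given such a tuple, send the shortened restrictions of its words to the restrictions at the levels in $L$. This is well defined because first differences occur in $L$, and it extends to a strong embedding. Theorem~\ref{thm:Mil} therefore shows that every finite substructure of $\str N$ has big Ramsey degree one. Now apply Theorem~\ref{thm:Hu}.
\end{proof}

For the rest of the section, suppose that $\str G^*$ is a recurrent big Ramsey structure for $\str G$. We shall construct a copy of $\str G$ which contains no image of a self-embedding of $\str G^*$.

An \emph{event} is a vertex of $V$ or a pair of distinct vertices of the same sort. The next lemma extracts from $\str G^*$ the order in which pairs split.

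\begin{lemma}\label{lem:order}
There is a total preorder $\preceq$ on the events with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Every self-embedding of $\str G^*$ preserves $\preceq$ and $\prec$.
\item\label{P2} The relation $\prec$ orders $V$ in type $\omega$. A pair is never equivalent to a vertex or to a pair of another sort.
\item\label{P3} If $v\in V$ is adjacent to exactly one of $x,y\in P_i$, then $\{x,y\}\prec v$.
\item\label{P4} For $v\in V$, write $x\sim_vy$ if $x=y$ or $v\prec\{x,y\}$. This is an equivalence relation on each $P_i$, with a finite number $n(v,i)$ of classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $V$ with $\omega$. For distinct $x,y\in P_i$, let $\Delta(x,y)$ be the least vertex adjacent to exactly one of them. Define heights of events by
\[
H(v)=v,\qquad H(\{x,y\})=\Delta(x,y)-\frac1{i+2}.
\]
Fix $n$. Up to isomorphism, $V\cup P_0\cup\cdots\cup P_n$ has finitely many substructures with at most four vertices. Colour each embedding of such a structure by the preorder which $H$ induces on its events. By precompactness and repeated use of Theorem~\ref{thm:DZ}, there is a self-embedding $\eta_n$ of $\str G^*$ such that the colour of $\eta_n\circ f$ depends only on the type of $f$.

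Fix a nonprincipal ultrafilter on $\omega$. Put $\alpha\preceq\beta$ if $H(\eta_n(\alpha))\leq H(\eta_n(\beta))$ for almost all $n$. Property~\ref{P1} holds because self-embeddings of $\str G^*$ preserve types. Property~\ref{P3} and the second part of~\ref{P2} hold for every $H\circ\eta_n$, so they pass to the limit.

Now fix $i$ and consider only the events inside $V\cup P_i$. For $n\geq i$, the preorder induced on them by $H\circ\eta_n$ is determined by a function from a fixed finite set of types to a fixed finite set of colours. There are thus only finitely many such preorders, and $\preceq$ coincides with one of them. For the corresponding $n$, the order on $V$ is the pullback of $\omega$ along $\eta_n$. Also, $x\sim_vy$ holds exactly when $\eta_n(x)$ and $\eta_n(y)$ have the same neighbours in $\{0,\ldots,\eta_n(v)\}$. This proves~\ref{P2} and~\ref{P4}.
\end{proof}

We need a notion of size which can be controlled in infinitely many sorts at once. For $S\subseteq P_i$, let $\mu(S)$ be the coin-tossing measure of the closure in $2^V$ of the set of neighbourhoods of vertices in $S$. Then $\mu(P_i)=1$, the function $\mu$ is finitely subadditive, and sets of positive measure are infinite.

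Let $S^{v,1}$ and $S^{v,0}$ be the sets of neighbours and non-neighbours of $v\in V$ in $S$. Their measures add up to $\mu(S)$. Call $v$ \emph{good} for $S$ if both have measure at least $\mu(S)/4$.

\begin{observation}\label{obs:good}
If $\mu(S)\geq\delta>0$, then all but at most $4/\delta^2$ vertices are good for $S$. Consequently, if $\mu(S_i)\geq\delta$ for almost all $i$ with respect to an ultrafilter, then all but finitely many vertices are good for $S_i$ for almost all $i$.
\end{observation}

\begin{proof}
The $\pm1$-valued coordinate functions on $2^V$ are orthonormal. Bessel's inequality gives $\sum_v(\mu(S^{v,1})-\mu(S^{v,0}))^2\leq1$, and a vertex which is not good contributes more than $\delta^2/4$. For the second claim, finitely many vertices which each fail for almost all $i$ fail simultaneously for some $i$ with $\mu(S_i)\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
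By Lemma~\ref{lem:brs}, it remains to refute the existence of $\str G^*$. We build a copy $Y$ of $\str G$ one vertex at a time, following an enumeration of $\str G$. Its vertices in $V$ will be $v_0\prec v_1\prec\cdots$.

Immediately after choosing $v_k$ we \emph{reserve} a sort $i_k$, larger than all sorts used or reserved so far. With it we fix sets $S_\sigma\subseteq P_{i_k}$ of positive measure, for $\sigma\in2^{k+1}$. The vertices in $S_\sigma$ will have adjacency pattern $\sigma$ to $v_0,\ldots,v_k$ and will be pairwise $\sim_{v_k}$-equivalent. All vertices of sort $i_k$ in $Y$ are then taken from $\bigcup_\sigma S_\sigma$.

To keep this possible, we require each later $v_j$ to be good for all parts into which $v_{k+1},\ldots,v_{j-1}$ divide the sets $S_\sigma$. At each step this excludes finitely many vertices, by Observation~\ref{obs:good}. On the other hand, infinitely many vertices have the required adjacencies to the part of $Y$ built so far. So we remain free to exclude finitely many further candidates for each $v_j$. Vertices of unreserved sorts are chosen by the extension property of $\str G$.

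Once $Y$ is built, recurrence gives a self-embedding $e$ of $\str G^*$ with image in $Y$. We distinguish two cases, according to which we specify the reservations.

\medskip\noindent\emph{Case 1: there is $v^*\in V$ such that $n(v^*,i)$ is unbounded in $i$.}
Choose $i_k$ with $n(v^*,i_k)>2^{k+1}$. The sets $S_\sigma$ exist by~\ref{P4} and subadditivity. Let $e(v^*)=v_k$. By~\ref{P1}, vertices of sort $i_k$ which are inequivalent under $\sim_{v^*}$ are sent to vertices inequivalent under $\sim_{v_k}$. But $Y$ meets at most $2^{k+1}$ classes of $\sim_{v_k}$ in $P_{i_k}$, a contradiction.

\medskip\noindent\emph{Case 2: for every $v\in V$ there is $h(v)\in\omega$ such that $n(v,i)\leq h(v)$ for all $i$.}
Fix $v^*\in V$. In every sort $i$ choose a pair $\alpha_i$ of which exactly one vertex is adjacent to $v^*$. By~\ref{P2} and~\ref{P3}, the events $\alpha_i$ are pairwise inequivalent and lie below $v^*$. Take an infinite set $J$ on which $i\mapsto\alpha_i$ is strictly monotone. Split it into infinite sets $J_0$ and $J_1$, and fix nonprincipal ultrafilters $\mathcal U_0\ni J_0$ and $\mathcal U_1\ni J_1$.

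We shall also choose auxiliary vertices $c_k\in V$, so that
\[
c_0\prec v_0\prec c_1\prec v_1\prec\cdots.
\]
These vertices cut the preorder into open intervals, which we call \emph{windows}. A window has \emph{kind} $0$ if its upper end is some $c_k$, and kind $1$ if its upper end is some $v_k$.

Before choosing $c_k$, we shall have $\delta_k>0$ and sets $I^k_\varepsilon\in\mathcal U_\varepsilon$ with $I^k_\varepsilon\subseteq J_\varepsilon$, for $\varepsilon\in\{0,1\}$. For each $i\in I^k_\varepsilon$ and $\sigma\in2^k$ we shall have a set $S^i_\sigma\subseteq P_i$ of measure at least $\delta_k$, such that the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The vertices of $S^i_\sigma$ have adjacency pattern $\sigma$ to $v_0,\ldots,v_{k-1}$. If $k\geq1$, they are pairwise $\sim_{v_{k-1}}$-equivalent.
\item\label{b} If $\sigma\neq\tau$, $x\in S^i_\sigma$ and $y\in S^i_\tau$, then $\{x,y\}$ lies in a window of kind $\varepsilon$.
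\end{enumerate}
Initially $\delta_0=1$, $I^0_\varepsilon=J_\varepsilon$ and $S^i_\emptyset=P_i$.

By Observation~\ref{obs:good}, we can choose $c_k$ above all earlier cut points so that, for $\mathcal U_0$-almost all $i$, it is good for all the sets $S^i_\sigma$. For these $i$ and $b\in\{0,1\}$, put
\[
R^i_{\sigma,b}=(S^i_\sigma)^{c_k,b}.
\]
For $i\in I^k_1$, let $R^i_{\sigma,0}=R^i_{\sigma,1}$ be the intersection of $S^i_\sigma$ with a class of $\sim_{c_k}$, chosen to have measure at least $\delta_k/h(c_k)$.

Next choose $v_k\succ c_k$, subject to the general requirements above, so that it is good for all the sets $R^i_{\sigma,b}$ for $\mathcal U_0$-almost all $i$ and for $\mathcal U_1$-almost all $i$. Observation~\ref{obs:good} shows that this excludes finitely many candidates. Let $I^{k+1}_0$ and $I^{k+1}_1$ consist of the sorts for which these choices succeeded. Define $S^i_{\sigma^\frown b}$ as the intersection of $(R^i_{\sigma,b})^{v_k,b}$ with a class of $\sim_{v_k}$, chosen to have measure at least
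\[
\delta_{k+1}=\frac{\delta_k}{16\,h(c_k)\,h(v_k)}.
\]

Condition~\ref{a} is clear. In~\ref{b}, the only new case is $x\in S^i_{\sigma^\frown0}$ and $y\in S^i_{\sigma^\frown1}$. If $i\in J_0$, then $\{x,y\}\prec c_k$ by~\ref{P3}, and for $k\geq1$ also $v_{k-1}\prec\{x,y\}$ by~\ref{a}. If $i\in J_1$, then $x\sim_{c_k}y$ and $v_k$ distinguishes $x$ from $y$, so $c_k\prec\{x,y\}\prec v_k$. Thus~\ref{b} holds. Now reserve a sufficiently large $i_k\in I^{k+1}_{k\bmod2}$, with the sets $S_\sigma=S^{i_k}_\sigma$.

Let $e(v^*)=v_j$ and consider any $k\geq j$. By~\ref{P1} we have $e(\alpha_{i_k})\prec v_j\preceq v_k$. The two vertices of $e(\alpha_{i_k})$ are therefore not $\sim_{v_k}$-equivalent, so they lie in different sets $S^{i_k}_\sigma$. By~\ref{b}, this event lies in a window of kind $k\bmod2$.

Hence $(e(\alpha_{i_k}))_{k\geq j}$ is a monotone sequence which changes its window at every step. All its terms lie below $v_j$, where there are only $2j+2$ windows. This is the desired contradiction.
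\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent{\bf 1.} Both changes made in passing from $\str K$ to $X$ are needed. The hypergraph in Corollary~\ref{cor:hyper}(i) cannot be countable in general, already for graphs, because $K_{\omega,\omega}$ has no countable host~\cite{EHP75}. Nor can the word ``Borel'' be dropped from Theorem~\ref{thm:main}. If a finite structure $\str A$ has two embeddings into $\str K$, then every $g[X]$ contains continuum many coherent copies of $\str A$. There are only continuum many self-embeddings $g$, so transfinite recursion gives a colouring which is constant on none of their images.

\medskip

\noindent{\bf 2.} The last argument does not apply when one asks only for a monochromatic copy of a countable structure. We do not know whether ZFC proves that every countable 3-uniform hypergraph has a host, of any cardinality, for arbitrary 2-colourings of the edges. The statement is consistent by~\cite{She89}.

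\medskip

\noindent{\bf 3.} The proof of Theorem~\ref{thm:seq} uses only the Ramsey property and the finiteness of the structures $\str K_m$. It works without change for locally finite structures with functions, if $\str A_0=\str K_0$ is taken to be the least substructure. In particular, it applies to naturally ordered Boolean algebras and to naturally ordered vector spaces over a finite field.

\medskip

\noindent{\bf 4.} The language in Theorem~\ref{thm:rec} has one binary and infinitely many unary symbols, and the proof depends on infinitely many sorts splitting below a single vertex. We do not know whether there is an example in a finite relational language. A natural $\omega$-categorical candidate is the generic structure with one $r$-uniform hypergraph for every $r$, which has a big Ramsey structure by~\cite{Hu26}.

\end{document}
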